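\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all,cmtip]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Bounded torsion in relative and bi-relative $K$-theory]
{Bounded torsion in relative and bi-relative \\
algebraic $K$-theory via congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

Algebraic $K$-theory is neither invariant under nilpotent extensions
nor excisive. For rings in which a prime $p$ is nilpotent,
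Weibel~\cite[Cor.~5.3, Cor.~5.4]{weibel} showed that both failures
are measured by $p$-primary torsion groups, and Geisser and
Hesselholt~\cite{gh} showed that each of these groups has bounded
exponent. This paper gives a short proof of the theorem of Geisser and
Hesselholt. Its ingredients are the plus construction, the homology of
cyclic groups, one conjugation of block matrices, and the Serre and
Atiyah--Hirzebruch spectral sequences. It produces explicit exponents
that do not depend on the rings.

Rings and their homomorphisms are unital and associative, ideals are
two-sided, and $N$ is a positive integer. We write $K(A)$ for the
non-connective $K$-theory spectrum of a ring $A$ and, for an ideal
$I$, we write $K(A,I)$ for the homotopy fiber of $K(A) \to K(A/I)$.

\begin{bigthm}\label{relative}
Suppose that the ideal $I \subset A$ satisfies $NI = 0$ and $I^m = 0$.
Then $K_q(A,I)$ vanishes for $q \leqslant 0$ and is annihilated by
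$N^{(m-1)q(q+1)/2}$ for $q \geqslant 1$.
\end{bigthm}

Taking $N$ to be a power of $p$ that is zero in $A$, we
obtain~\cite[Thm.~A]{gh}. As in that paper, the bound turns a known
comparison with topological cyclic homology with finite coefficients
into an integral one.

\begin{bigthm}\label{relativetrace}
If the prime $p$ is nilpotent in $A$ and $I \subset A$ is a nilpotent
ideal, then in each degree $q$ the cyclotomic trace
$$K_q(A,I) \to \{ \TC_q^n(A,I;p) \}_{n \geqslant 1}$$
is an isomorphism of pro-abelian groups.
\end{bigthm}

By a \emph{Milnor triple} $(A,B,I)$ we mean a ring homomorphism
$f \colon A \to B$ together with an ideal $I \subset A$ that $f$ maps
bijectively onto an ideal of $B$. Its bi-relative spectrum $K(A,B,I)$
is the homotopy fiber of $K(A,I) \to K(B,f(I))$.

\begin{bigthm}\label{birelative}
Suppose that the Milnor triple $(A,B,I)$ satisfies $NI = 0$. Then
$K_q(A,B,I)$ vanishes for $q \leqslant 0$ and is annihilated by
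$N^{q(q+1)(2q+1)/6}$ for $q \geqslant 1$.
\end{bigthm}

This contains~\cite[Thm.~C]{gh}, and it has the same kind of
consequence.

\begin{bigthm}\label{birelativetrace}
If $(A,B,I)$ is a Milnor triple and the prime $p$ is nilpotent in $A$,
then in each degree $q$ the cyclotomic trace
$$K_q(A,B,I) \to \{ \TC_q^n(A,B,I;p) \}_{n \geqslant 1}$$
is an isomorphism of pro-abelian groups.
\end{bigthm}

Two earlier proofs of bounded exponent should be compared with the one
given here. The original proof analyzes the topological cyclic
homology of square-zero extensions and combines the result with the
theorems of Goodwillie~\cite{goodwillie}, McCarthy~\cite{mccarthy},
and Corti\~{n}as~\cite{cortinas}, a pro-version of Suslin's excision
theorem~\cite{suslin}, and simplicial resolutions. Land and
Tamme~\cite[Thms.~C and~D]{landtamme}, following a suggestion of
Mathew, removed the trace methods and weakened the hypothesis to
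$NI = 0$. In both the relative and the bi-relative case, they invoke
their main theorem, which uses a lax pull-back of stable
$\infty$-categories to construct a ring spectrum measuring the failure
of excision. They then apply the Serre spectral sequence, modulo
groups of bounded exponent, to the general linear groups of ring
spectra. Their bi-relative theorem also covers squares of connective
ring spectra, which we do not treat.

Our proof uses no excision or comparison theorem in positive degrees,
and no ring spectra, simplicial rings, or pro-systems. It works with
the congruence subgroup $\GL(I)$ itself. Up to homology, the relative
$K$-theory space is fibered over an acyclic space with fiber
$\BGL(I)$, and the monodromy is conjugation by elementary matrices. If
$I^2 = 0$, then $\GL(I)$ is an abelian group killed by $N$, and
Thm.~\ref{relative} follows. For arbitrary $I$ with $NI = 0$,
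elementary matrices act trivially on $N^tH_t(\GL(I))$. Hence, up to
bounded torsion, the relative $K$-theory space has the homology of
$\GL(I)$, which does not depend on the ambient ring. This gives
Thm.~\ref{birelative}, independently of Thm.~\ref{relative}.

The tools are not new. The homological approach to the torsion
statement for nilpotent ideals is classical;
compare~\cite[Exercise~IV.1.18]{kbook}. Deducing excision from the
triviality of the action on $H_*(\GL(I))$ is the method of
Charney~\cite{charney} and of Suslin and
Wodzicki~\cite[Sect.~1]{suslinwodzicki}. Our Lemma~\ref{action} is a
quantitative form of the argument with affine groups in the latter
paper, a pro-version of which appears in~\cite[Sect.~1]{gh4}. The
space $Y$ of Prop.~\ref{fibration} plays the part of the relative
Volodin space of~\cite{goodwillie}. Beilinson~\cite[Sect.~1.1]{beilinson}
compares homotopy and homology modulo bounded torsion by means of the
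adjunction that we use in Lemma~\ref{hurewicz}. The point of the
present paper is that the hard step in the method of Suslin and
Wodzicki, the comparison of the homology of affine and linear groups,
is immediate modulo bounded torsion when $NI = 0$, and that this is
enough for the theorem.

Thms.~\ref{relativetrace} and~\ref{birelativetrace} are deduced
formally from Thms.~\ref{relative} and~\ref{birelative} and the same
earlier theorems with finite coefficients that are used in~\cite{gh}.
No result of~\cite{gh} or~\cite{landtamme} is used anywhere.

Homology has integral coefficients unless others are shown. For a map
of spaces $Z \to Z'$, we write $H_*(Z',Z)$ and $\pi_*^s(Z',Z)$ for the
reduced homology and the stable homotopy of its mapping cone. A space
is acyclic if it has the homology of a point.

\section{Congruence subgroups and the plus construction}

We use two standard facts about $K$-theory. First, the base-point
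component of $\Omega^\infty K(R)$ is a model for $\BGL(R)^+$. That is,
it receives a natural map from $\BGL(R)$ whose homotopy fibers are
acyclic and whose kernel on $\pi_1$ is the group $E(R)$ generated by
the elementary matrices $e_{ij}(r)$; see~\cite[Chap.~IV]{kbook}.
Second, for $q \leqslant 0$,
\begin{equation}\label{low}
\begin{aligned}
K_q(A,I) & = 0 && \text{if $I$ is nilpotent,} \\
K_q(A,B,I) & = 0 && \text{if $(A,B,I)$ is a Milnor triple.}
\end{aligned}
\end{equation}
These are the classical nil-invariance and excision theorems for lower
$K$-groups; see~\cite[Sect.~2.3(a)]{beilinson}
and~\cite[Thm.~XII.8.3]{bass}, respectively.

For an ideal $I \subset A$, let $\GL_n(I)$ be the kernel of
$\GL_n(A) \to \GL_n(A/I)$, and let $\GL(I)$ be the union of these
groups. The elements of $\GL_n(I)$ are the matrices $1+x$, with
$x \in M_n(I)$, that have an inverse of the same form. So $\GL(I)$
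depends only on the non-unital ring $I$. Put
$$F(A,I) = \Omega^\infty \tau_{\geqslant 1}K(A,I),$$
and consider the square
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{
{ \BGL(A) } \ar[r] \ar[d] & { \BGL(A/I) } \ar[d] \\
{ \BGL(A)^+ } \ar[r] & { \BGL(A/I)^+. }
}
\end{gathered}
\end{equation}
The base-point components of the homotopy fibers of its rows are
$\BGL(I)$ and $F(A,I)$. We obtain a map
$\iota \colon \BGL(I) \to F(A,I)$ that is natural in the pair $(A,I)$.

\begin{prop}\label{fibration}
There is a homotopy fiber sequence $\BGL(I) \to Y \to X$ with the
following properties.
\begin{enumerate}
\item[(i)] The space $X$ is acyclic.
\item[(ii)] The map $\iota$ extends to a homology isomorphism
$Y \to F(A,I)$.
\item[(iii)] Each element of $\pi_1(X)$ acts on $H_*(\GL(I))$ as
conjugation by some element of $E(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$, $Y'$, and $F'$ be the homotopy fibers of the maps from
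$\BGL(A/I)$, $\BGL(A)$, and $\BGL(A)^+$, respectively, to
$\BGL(A/I)^+$. Let $Y$ be the base-point component of $Y'$. Then~(i)
holds. The map $Y' \to F'$ is a homotopy pull-back of the left column
of~\eqref{square}, so its homotopy fibers are acyclic. It therefore
restricts to a homology isomorphism of base-point components
$Y \to F(A,I)$.

The map $Y' \to X$ is a homotopy pull-back of the top row
of~\eqref{square}, so the two maps have the same homotopy fiber $Z$.
The base-point component of $Z$ is $\BGL(I)$, and the composite
$Z \to Y' \to F'$ restricts to $\iota$ on it. The group $\pi_1(X)$
acts on $Z$ through its image in $\GL(A/I)$, which is $E(A/I)$. Every
element of $E(A/I)$ lifts to some $h \in E(A)$, so it preserves the
component $\BGL(I)$ and acts there as conjugation by $h$. Hence the
homotopy fiber of $Y \to X$ is this one component, and~(ii) and~(iii)
hold.
\end{proof}

The next lemma is the source of all our bounds.

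\begin{lemma}\label{abelian}
If $N$ annihilates the abelian group $V$, then it annihilates the
group homology $H_t(V)$ for every $t > 0$.
\end{lemma}

\begin{proof}
Homology commutes with filtered colimits, so we may assume that $V$ is
a finite product of cyclic groups of orders dividing $N$. For $t > 0$,
the group $H_t(\Z/d)$ is $\Z/d$ or zero. The claim passes to finite
products because the K\"{u}nneth sequence splits.
\end{proof}

The last lemma of this section carries bounds from homology to
homotopy.

\begin{lemma}\label{hurewicz}
Let $W \to W'$ be a map of spectra whose homotopy groups vanish in
degrees $\leqslant 0$. Let $C$ be its cofiber, and put
$F = \Omega^\infty W$ and $F' = \Omega^\infty W'$. Suppose that
$N^{a_j}$ annihilates $H_j(F',F)$ for all $j \geqslant 1$, where
$0 \leqslant a_1 \leqslant a_2 \leqslant \cdots$. Then
$N^{a_1 + \dots + a_n}$ annihilates $\pi_n(C)$ for all
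$n \geqslant 1$.
\end{lemma}

\begin{proof}
The unit and counit of the adjunction $(\Sigma^\infty,\Omega^\infty)$
give maps $F \to \Omega^\infty\Sigma^\infty F \to F$, natural in $W$,
whose composite is the identity. Take the homotopy fibers of the three
maps induced by $W \to W'$ and apply $\pi_{n-1}$. This factors the
identity as
$$\pi_n(C) \to \pi_n^s(F',F) \to \pi_n(C).$$
The second map comes from a map of spectra, so it is a surjective
homomorphism, also for $n = 1$. Now consider the Atiyah--Hirzebruch
spectral sequence
$$E_{j,i}^2 = H_j(F',F;\pi_i^s) \Rightarrow \pi_{i+j}^s(F',F).$$
The column $j = 0$ vanishes, since $F$ and $F'$ are connected. For
$j \geqslant 1$, the group $E_{j,i}^2$ is isomorphic to
$(H_j(F',F) \otimes \pi_i^s) \oplus \Tor(H_{j-1}(F',F),\pi_i^s)$ and
is thus annihilated by $N^{a_j}$. Hence $N^{a_1 + \dots + a_n}$
annihilates $\pi_n^s(F',F)$.
\end{proof}

\section{The relative theorem}

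\begin{proof}[Proof of Thm.~\ref{relative}]
The case $q \leqslant 0$ is~\eqref{low}. Suppose first that $I^2 = 0$.
Then $1+x \mapsto x$ identifies $\GL(I)$ with the additive group of
finite matrices over $I$, which is annihilated by $N$.
Prop.~\ref{fibration} gives a Serre spectral sequence
$$E_{s,t}^2 = H_s(X;H_t(\GL(I))) \Rightarrow H_{s+t}(F(A,I)).$$
The terms with $t = 0$ and $s > 0$ vanish, since $X$ is acyclic. The
terms with $t > 0$ are annihilated by $N$, by Lemma~\ref{abelian}. So
$N^j$ annihilates $H_j(F(A,I))$ for $j \geqslant 1$. Applying
Lemma~\ref{hurewicz} to $0 \to \tau_{\geqslant 1}K(A,I)$ with
$a_j = j$, we find that $N^{q(q+1)/2}$ annihilates $K_q(A,I)$.

In general, use the exact sequences
$$K_q(A,I^{k+1}) \to K_q(A,I^k) \to K_q(A/I^{k+1},I^k/I^{k+1})$$
for $1 \leqslant k \leqslant m-1$. The case just treated applies to
each of the $m-1$ groups on the right, and $K_q(A,I^m) = 0$.
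\end{proof}

Thms.~\ref{relative} and~\ref{birelative} do not depend on the rest of
this section, which concerns the trace. Fix a prime $p$, and call a
spectrum \emph{$p$-bounded} if each of its homotopy groups is
annihilated by some power of $p$. Fibers and cofibers of maps between
$p$-bounded spectra are $p$-bounded.

\begin{lemma}\label{tcbounded}
If $p$ is nilpotent in the ring $R$, then $\TC^n(R;p)$ is $p$-bounded
for every $n \geqslant 1$.
\end{lemma}

\begin{proof}
Say $p^kR = 0$. The spectrum $\TR^1(R;p) = \THH(R)$ is connective, and
its homotopy groups are $\Z/p^k$-modules. By the homotopy orbit
spectral sequence, $\THH(R)_{hC_{p^{n-1}}}$ is $p$-bounded. The
cofiber sequence
$$\THH(R)_{hC_{p^{n-1}}} \to \TR^n(R;p) \to \TR^{n-1}(R;p)$$
of~\cite[Thm.~2.2]{hm} shows inductively that $\TR^n(R;p)$ is
$p$-bounded. By definition, $\TC^n(R;p)$ is the fiber of a map
$\TR^n(R;p) \to \TR^{n-1}(R;p)$.
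\end{proof}

\begin{lemma}\label{pro}
Let $S \to \{T^n\}$ be a map from a $p$-bounded spectrum to a tower of
$p$-bounded spectra. Suppose that
$\pi_q(S;\Z/p^v) \to \{ \pi_q(T^n;\Z/p^v) \}_n$ is an isomorphism of
pro-abelian groups for all $q$ and all $v \geqslant 1$. Then so is
$\pi_q(S) \to \{ \pi_q(T^n) \}_n$ for all $q$.
\end{lemma}

\begin{proof}
Let $C^n$ be the cofiber of $S \to T^n$. It suffices to show that
$\{\pi_q(C^n)\}_n$ is pro-zero for all $q$. Given $q$ and $n$, choose
$v$ such that $p^v$ annihilates $\pi_q(C^n)$. Then
$\pi_q(C^n) \to \pi_q(C^n;\Z/p^v)$ is injective. By hypothesis, there
is an $n' \geqslant n$ for which
$\pi_q(C^{n'};\Z/p^v) \to \pi_q(C^n;\Z/p^v)$ is zero. It follows that
$\pi_q(C^{n'}) \to \pi_q(C^n)$ is zero.
\end{proof}

By~\eqref{low}, the $K$-theory spectra in Thms.~\ref{relativetrace}
and~\ref{birelativetrace} are the $0$-connected covers of their
analogues formed from connective $K$-theory. The maps in those
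theorems are therefore already determined by the cyclotomic trace
of~\cite{bhm}.

\begin{proof}[Proof of Thm.~\ref{relativetrace}]
For a nilpotent ideal $I$ in an arbitrary ring $A$, the map
$$K_q(A,I;\Z/p^v) \to \{ \TC_q^n(A,I;p,\Z/p^v) \}_n$$
is an isomorphism of pro-abelian groups for all $q$ and $v$,
by~\cite[Main Thm.]{mccarthy} together with~\cite[Thm.~2.1.1]{gh3}.
When $p$ is nilpotent in $A$, the spectra $K(A,I)$ and $\TC^n(A,I;p)$
are $p$-bounded by Thm.~\ref{relative} and Lemma~\ref{tcbounded}. So
Lemma~\ref{pro} applies.
\end{proof}

\section{The bi-relative theorem}

We no longer assume that $I$ is nilpotent. The homology of $\GL(I)$
then need not be torsion, but the action on it is trivial up to
bounded torsion.

\begin{lemma}\label{action}
If the ideal $I \subset A$ satisfies $NI = 0$, then for every
$t \geqslant 0$ the conjugation action of $E(A)$ fixes each element of
$N^tH_t(\GL(I))$.
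\end{lemma}

\begin{proof}
Let $x \in H_t(\GL(I))$ and $h \in E(A)$. Choose $n$ so large that $x$
comes from $H_t(\GL_n(I))$ and $h$ is a product of elementary matrices
of size $n+1$. Consider the affine group
$$P = \left\{ \begin{pmatrix} g & v \\ 0 & 1 \end{pmatrix} :
g \in \GL_n(I),\ v \in M_{n,1}(I) \right\} \subset \GL_{n+1}(I)$$
and its projection $\rho \colon P \to \GL_n(I)$. The kernel
$V = M_{n,1}(I)$ of $\rho$ is an abelian group annihilated by $N$. In
the Hochschild--Serre spectral sequence, the kernel of
$\rho_* \colon H_t(P) \to H_t(\GL_n(I))$ acquires a filtration whose
$t$ successive quotients are subquotients of the groups
$H_s(\GL_n(I);H_{t-s}(V))$ with $0 \leqslant s < t$. By
Lemma~\ref{abelian}, this kernel is annihilated by $N^t$.

For every column $a \in M_{n,1}(A)$, we have
$$\begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} g & v \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix}^{-1}
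= \begin{pmatrix} g & v + (1-g)a \\ 0 & 1 \end{pmatrix},$$
and $(1-g)a$ has entries in $I$. So this conjugation is an
automorphism $c$ of $P$ with $\rho c = \rho$. Since
$\GL_n(I) \subset P$, the class $x$ is the image of some
$y \in H_t(P)$. Then $c_*y - y$ lies in the kernel of $\rho_*$, and
hence $c_*(N^ty) = N^ty$. Thus $N^tx$ is fixed by $e_{i,n+1}(r)$ for
all $i \leqslant n$ and $r \in A$.

The same argument, with rows in place of columns and lower triangular
block matrices in place of upper triangular ones, shows that $N^tx$ is
fixed by all $e_{n+1,j}(r)$ with $j \leqslant n$. The stabilizer of
$N^tx$ is a group, so it also contains
$e_{ij}(r) = [e_{i,n+1}(r),e_{n+1,j}(1)]$ for distinct
$i,j \leqslant n$. Therefore it contains $h$.
\end{proof}

\begin{prop}\label{comparison}
If the ideal $I \subset A$ satisfies $NI = 0$, then for every
$j \geqslant 0$ the group $H_j(F(A,I),\BGL(I))$ is annihilated by
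$N^{j(j-1)/2}$.
\end{prop}

\begin{proof}
Let $M_t$ be the local system $H_t(\GL(I))$ on the space $X$ of
Prop.~\ref{fibration}. The Serre spectral sequence relative to the
base point of $X$ reads
$$E_{s,t}^2 = H_s(X,*\,;M_t) \Rightarrow H_{s+t}(Y,\BGL(I))
\cong H_{s+t}(F(A,I),\BGL(I)).$$
Multiplication by $N^t$ on $M_t$ factors through the subsystem
$N^tM_t$, which is constant by Lemma~\ref{action} and
Prop.~\ref{fibration}(iii). Since $X$ is acyclic,
$H_s(X,*\,;N^tM_t) = 0$ for all $s$. Hence $N^t$ annihilates
$E_{s,t}^2$. Moreover, $E_{0,t}^2 = 0$ because $X$ is connected. In
total degree $j$, only $t = 0,\dots,j-1$ contribute, and these numbers
add up to $j(j-1)/2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{birelative}]
By~\eqref{low}, the groups $K_q(A,B,I)$ vanish for $q \leqslant 0$,
and so $K_q(A,I) \to K_q(B,f(I))$ is bijective for $q \leqslant 0$.
It follows that the cofiber of
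$$\tau_{\geqslant 1}K(A,I) \to \tau_{\geqslant 1}K(B,f(I))$$
is $\Sigma K(A,B,I)$. Let $F \to F'$ be the induced map of infinite
loop spaces. The map $f$ identifies $\GL(I)$ with $\GL(f(I))$, and by
naturality the composite $\BGL(I) \to F \to F'$ is the map $\iota$ of
the pair $(B,f(I))$. Thus Prop.~\ref{comparison} applies to both outer
terms of the exact sequence
$$H_j(F',\BGL(I)) \to H_j(F',F) \to H_{j-1}(F,\BGL(I)).$$
For $j \geqslant 1$, the middle term is therefore annihilated by
$N^{a_j}$, where
$$a_j = \tfrac{1}{2}j(j-1) + \tfrac{1}{2}(j-1)(j-2) = (j-1)^2.$$
By Lemma~\ref{hurewicz}, the group
$K_q(A,B,I) = \pi_{q+1}(\Sigma K(A,B,I))$ is annihilated by $N$ raised
to the power $0^2 + 1^2 + \dots + q^2 = q(q+1)(2q+1)/6$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{birelativetrace}]
For an arbitrary Milnor triple, the map
$$K_q(A,B,I;\Z/p^v) \to \{ \TC_q^n(A,B,I;p,\Z/p^v) \}_n$$
is an isomorphism of pro-abelian groups for all $q$ and $v$,
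by~\cite[Thm.~1]{gh4}. If $p$ is nilpotent in $A$, then it is
nilpotent in $A/I$, $B$, and $B/f(I)$ as well, so $\TC^n(A,B,I;p)$ is
$p$-bounded by Lemma~\ref{tcbounded}. The spectrum $K(A,B,I)$ is
$p$-bounded by Thm.~\ref{birelative}, and Lemma~\ref{pro} finishes the
proof.
\end{proof}

\end{document}
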